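# An Elementary Proof of Arveson's Gauss–Bonnet–Chern Theorem for Hilbert Modules over $\mathbb C[z_1,\dots,z_d]$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arveson's theorem equating the curvature invariant of a graded Hilbert module with its Euler characteristic is proved without dilation theory, boundary values of multipliers, or Hilbert polynomials. The argument evaluates the curvature integrand at every point of the sphere.

**Contents**

Introduction
1. Euler characteristic
2. Curvature invariant
3. Graded Hilbert modules
4. Applications and examples

References

## Introduction

Fix $d\ge 1$ and put $A=\mathbb C[z_1,\dots,z_d]$. Commuting bounded operators $T_1,\dots,T_d$ on a Hilbert space $H$ turn $H$ into an $A$-module, with $z_k$ acting as $T_k$. The module is *contractive* if $\sum_kT_kT_k^*\le \mathbf 1$. It then has a defect operator
$$
\Delta=(\mathbf 1-T_1T_1^*-\dots-T_dT_d^*)^{1/2},
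$$
and it is of *finite rank* if $D=\Delta H$ is finite dimensional. All Hilbert modules below are contractive and of finite rank. Inner products are linear in the first variable.

Arveson [2] attached two numbers to such a module. The first is analytic. For $\alpha\in\mathbb C^d$ let $T(\alpha)=\bar\alpha_1T_1+\dots+\bar\alpha_dT_d$. The Schwarz inequality gives $\|T(\alpha)\|\le|\alpha|$, so on the open unit ball $B_d$ we may define
$$
F(\alpha)=\Delta(\mathbf 1-T(\alpha)^*)^{-1}(\mathbf 1-T(\alpha))^{-1}\Delta\big|_D,
\qquad
\kappa(\alpha)=(1-|\alpha|^2)\operatorname{trace}F(\alpha).
$$
With $\sigma$ denoting normalized surface measure on the sphere $\partial B_d$, the *curvature invariant* is
$$
K(H)=\int_{\partial B_d}K_0\,d\sigma,\qquad K_0(\zeta)=\lim_{r\uparrow1}\kappa(r\zeta). \tag{0.1}
$$
Arveson showed that the limit exists almost everywhere. We will not assume this.

The second number is algebraic. Let
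$$
M=\operatorname{span}\{f\cdot\Delta\xi: f\in A,\ \xi\in H\},
$$
with no closure taken. This $A$-module is finitely generated, so Hilbert's syzygy theorem [3, Corollary 19.8] provides an exact sequence
$$
0\to A^{\beta_n}\to\dots\to A^{\beta_2}\to A^{\beta_1}\to M\to0. \tag{0.2}
$$
The *Euler characteristic* is $\chi(H)=\beta_1-\beta_2+\beta_3-\cdots$.

One calls $H$ *graded* if it carries a strongly continuous unitary representation $\Gamma$ of the circle, the *gauge group*, such that $\Gamma(\lambda)T_k\Gamma(\lambda)^{-1}=\lambda T_k$ for all $k$ and $\lambda$. Then $H$ is the orthogonal sum of the spaces
$$
H_n=\{\xi\in H:\Gamma(\lambda)\xi=\lambda^n\xi\text{ for all }\lambda\},\qquad n\in\mathbb Z .
$$
The spectrum of $\Gamma$ is *bounded below* if $H_n=0$ for all sufficiently negative $n$.

We compute $K_0$ in terms of the fibers of $M$. For $\alpha\in\mathbb C^d$ let $\mathfrak m_\alpha$ be the ideal of polynomials vanishing at $\alpha$, so that $\mathfrak m_\alpha M=\sum_k(T_k-\alpha_k)M$, and set
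$$
\delta(\alpha)=\dim M/\mathfrak m_\alpha M .
$$

**Theorem A.** *Let $H$ be a graded contractive Hilbert $A$-module of finite rank whose gauge group has spectrum bounded below. For every $\zeta\in\partial B_d$ the limit $K_0(\zeta)$ exists and equals $\delta(\zeta)$.*

Linear algebra shows that $\delta=\chi(H)$ almost everywhere on the sphere. Integration therefore gives the main theorem of [2], which is Theorem B there as well.

**Theorem B (Arveson).** *Under the same hypotheses, $K(H)=\chi(H)$. In particular, the curvature invariant is an integer.*

The proof compares $\kappa$ and $\delta$ with the dimension of the joint eigenspace
$$
E(\alpha)=\{\eta\in H: T_k^*\eta=\bar\alpha_k\eta,\ k=1,\dots,d\}.
$$
It consists of three inequalities,
$$
\delta(\alpha)\le\dim E(\alpha)\le\kappa(\alpha)\quad(\alpha\in B_d),
\qquad
\limsup_{r\uparrow1}\kappa(r\zeta)\le\delta(\zeta)\quad(\zeta\in\partial B_d).
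$$
The first comes from summing a geometric series, and is the only one that uses the grading. The second is an identity for eigenvectors, and the third is an application of the Schwarz inequality.

Arveson's proof starts from the dilation theory of [1] and writes $(1-|\alpha|^2)F(\alpha)$ as $\mathbf 1-\Phi(\alpha)\Phi(\alpha)^*$ for a multiplier $\Phi$. It then obtains asymptotic formulas for $K(H)$ and $\chi(H)$, using a trace class curvature operator and Hilbert polynomials, and compares them on a submodule of finite codimension. Those formulas are neither used nor reproved here.

The closest earlier work is that of Greene, Richter and Sundberg [5]. For pure modules, that is, quotients of vector-valued Drury–Arveson spaces, they proved that the boundary values of $\Phi$ are almost everywhere partial isometries of constant rank. It follows that $K(H)$ is the least value of $\dim E(\alpha)$ on the ball. Fang [4] extended Theorem B to quotients by submodules generated by polynomials. Wang, Zhang and Zhu [7] used the formula of [5] to determine exactly which pure modules satisfy $K(H)=\chi(H)$.

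The shortest route to Theorem B that we know in the literature goes through [5]. It thus needs the dilation theorem, the representation of submodules by multipliers, Fatou's theorem, and the theorem on partial isometries. The two estimates of section 2 replace all four. The idea of measuring curvature by $\dim E(\alpha)$ is due to [5], and Lemma 2.3 has antecedents in [1] and [5] which are described after its proof. The contribution of this note is the direct argument inside $H$, together with the evaluation of $K_0$ at every point, which we have not found elsewhere.

Sections 1–3 contain the complete proof. In section 4 we recover Fang's theorem by the same method and give two examples.

## 1. Euler characteristic

The following fact is standard commutative algebra. Versions of it are used for the same purpose in [7] and [8].

**Proposition 1.1.** *We have $\delta(\alpha)\ge\chi(H)$ for every $\alpha\in\mathbb C^d$, and $\delta(\zeta)=\chi(H)$ for $\sigma$-almost every $\zeta\in\partial B_d$.*

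*Proof.* Let $P$ be the polynomial matrix of the map $A^{\beta_2}\to A^{\beta_1}$ in (0.2), where $\beta_2=0$ is allowed. Let $\rho$ be its rank over the field $Q$ of rational functions. Tensoring (0.2) with $Q$ preserves exactness, so
$$
\chi(H)=\dim_Q(M\otimes_AQ)=\beta_1-\rho .
$$
Tensoring with $A/\mathfrak m_\alpha$ preserves cokernels, so
$$
\delta(\alpha)=\beta_1-\operatorname{rank}P(\alpha).
$$
All minors of $P$ of size greater than $\rho$ vanish identically, while some minor $p$ of size $\rho$ does not (take $p=1$ if $\rho=0$). Hence $\delta(\alpha)\ge\chi(H)$, with equality wherever $p(\alpha)\ne0$.

By the maximum principle, $p$ is not identically zero on $\partial B_d$. Since $p$ is real analytic on that connected manifold, its zeros there form a null set. ∎

## 2. Curvature invariant

No grading is assumed in this section. For $\alpha\in B_d$ define $L(\alpha):D\to H$ by
$$
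L(\alpha)v=\sqrt{1-|\alpha|^2}\,(\mathbf 1-T(\alpha))^{-1}\Delta v .
$$
Since $L(\alpha)^*L(\alpha)=(1-|\alpha|^2)F(\alpha)$, every orthonormal basis $\{e_i\}$ of $D$ satisfies
$$
\kappa(\alpha)=\sum_i\|L(\alpha)e_i\|^2. \tag{2.1}
$$
We bound $\kappa$ from below and from above by making two choices of basis.

**Proposition 2.2.** *For every $\alpha\in B_d$, $\ \dim E(\alpha)\le\kappa(\alpha)$.*

*Proof.* For $\eta\in E(\alpha)$, the definition of $\Delta$ gives
$$
\Delta^2\eta=(\mathbf 1-T(\alpha))\eta,\qquad \|\Delta\eta\|^2=(1-|\alpha|^2)\|\eta\|^2 .
$$
The second formula shows that $\Delta$ is injective on $E(\alpha)$. The first shows that $L(\alpha)\Delta\eta=\sqrt{1-|\alpha|^2}\,\eta$, a vector with the same norm as $\Delta\eta$. So $L(\alpha)$ is isometric on $\Delta E(\alpha)$. Apply (2.1) to an orthonormal basis of $D$ that extends one of $\Delta E(\alpha)$. ∎

**Lemma 2.3.** *Fix $\zeta\in\partial B_d$, and put $R_r=(\mathbf 1-rT(\zeta))^{-1}$ for $0<r<1$. Then*

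1. *$(1-r^2)\|R_r\Delta\|^2\le1$;*
2. *$(1-r^2)\|R_r\xi\|^2\to0$ as $r\uparrow1$, for every $\xi\in\mathfrak m_\zeta M$.*

*Proof.* Choose an orthonormal basis $\zeta^1=\zeta,\zeta^2,\dots,\zeta^d$ of $\mathbb C^d$ and set $S_j=T(\zeta^j)$. The $S_j$ commute, and because the change of coordinates is unitary,
$$
\phi(X):=\sum_kT_kXT_k^*=\sum_jS_jXS_j^*,\qquad X\in\mathcal B(H).
$$
Since $\Delta^2=\mathbf 1-\phi(\mathbf 1)$, for every $m$ we have
$$
\sum_{n=0}^m\phi^n(\Delta^2)=\mathbf 1-\phi^{m+1}(\mathbf 1)\le\mathbf 1 .
$$
The left side is the sum of the positive operators $W\Delta^2W^*$ over all words $W$ of length at most $m$ in $S_1,\dots,S_d$. Keep only the words $S_1^n$. Alternatively, fix $j\ge2$ and keep only the $n+1$ rearrangements of each word $S_1^nS_j$. Letting $m\to\infty$, we obtain for every $\eta\in H$
$$
\sum_{n\ge0}\|\Delta S_1^{*n}\eta\|^2\le\|\eta\|^2,
\qquad
\sum_{n\ge0}(n+1)\|\Delta S_j^*S_1^{*n}\eta\|^2\le\|\eta\|^2 .
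$$
Now $R_r=\sum_nr^nS_1^n$. The Schwarz inequality, applied to the resulting series for $\Delta R_r^*\eta$ and $\Delta S_j^*R_r^*\eta$, gives
$$
\|R_r\Delta\|^2\le\sum_{n\ge0}r^{2n}=\frac1{1-r^2},
\qquad
\|R_rS_j\Delta\|^2\le\sum_{n\ge0}\frac{r^{2n}}{n+1}=\frac1{r^2}\log\frac1{1-r^2}. \tag{2.4}
$$
The first estimate is assertion (1).

For (2) we also note that $\|R_r\|\le(1-r)^{-1}$, whence
$$
\|R_r(\mathbf 1-S_1)\|=\|\mathbf 1-(1-r)R_rS_1\|\le2. \tag{2.5}
$$
Each $T_k-\zeta_k$ is a linear combination of $\mathbf 1-S_1,S_2,\dots,S_d$. So $\xi\in\mathfrak m_\zeta M$ is a finite sum of vectors of the forms
$$
f(T)(\mathbf 1-S_1)\Delta v,\qquad f(T)S_j\Delta v\qquad(f\in A,\ v\in H,\ j\ge2).
$$
As $f(T)$ is bounded and commutes with $R_r$, (2.4) and (2.5) show that $\|R_r\xi\|^2=O\big(\log\frac1{1-r^2}\big)$ as $r\uparrow 1$. This proves (2). ∎

*Remark.* The telescoping sum is the one that underlies the dilation theory of [1]. When $H$ is the Drury–Arveson space, (2) says that a polynomial vanishing at $\zeta$, multiplied by the normalized kernel function at $r\zeta$, tends to zero in norm. That property of kernel functions is a key ingredient of [5].

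**Proposition 2.6.** *For every $\zeta\in\partial B_d$, $\ \limsup_{r\uparrow1}\kappa(r\zeta)\le\delta(\zeta)$.*

*Proof.* We have $\Delta D=\Delta H$, and $f\cdot\Delta v\equiv f(\zeta)\Delta v$ modulo $\mathfrak m_\zeta M$. Hence the map $v\mapsto\Delta v+\mathfrak m_\zeta M$ takes $D$ onto $M/\mathfrak m_\zeta M$, and its kernel has codimension $\delta(\zeta)$.

Choose an orthonormal basis $\{e_i\}$ of $D$ that extends one of this kernel, and consider the terms
$$
\|L(r\zeta)e_i\|^2=(1-r^2)\|R_r\Delta e_i\|^2
$$
of (2.1). Those with $e_i$ in the kernel tend to $0$, by Lemma 2.3 (2). Each of the remaining $\delta(\zeta)$ terms is at most $1$, by Lemma 2.3 (1). ∎

## 3. Graded Hilbert modules

Now let $H$ be graded, with the spectrum of $\Gamma$ bounded below. After multiplying $\Gamma$ by a character, we may assume that $H_n=0$ for $n<0$. The gauge relation gives
$$
T_kH_n\subseteq H_{n+1},\qquad T_k^*H_n\subseteq H_{n-1},
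$$
and shows that $\Delta$ commutes with $\Gamma$. The spaces $\Delta H_n\subseteq H_n$ are thus mutually orthogonal subspaces of $D$, so there is an $N\ge0$ with $\Delta H_n=0$ for all $n>N$.

**Lemma 3.1.** *Each $H_n$ is finite dimensional, and $M$ is the algebraic direct sum of the $H_n$.*

*Proof.* The identity $\xi=\Delta^2\xi+\sum_kT_kT_k^*\xi$ shows that
$$
H_n\subseteq D+T_1H_{n-1}+\dots+T_dH_{n-1}.
$$
By induction from $H_{-1}=0$, each $H_n$ is finite dimensional and lies in $M$. Conversely, the algebraic sum of the $H_n$ is a submodule containing $D=\Delta H_0+\dots+\Delta H_N$, so it contains $M$. ∎

**Proposition 3.2.** *For every $\alpha\in B_d$, $\ \delta(\alpha)\le\dim E(\alpha)$.*

*Proof.* The linear functionals $\ell$ on $M$ that annihilate $\mathfrak m_\alpha M$ form a space of dimension $\delta(\alpha)$. It suffices to show that each is the restriction to $M$ of $\langle\,\cdot\,,\eta\rangle$ for some $\eta\in E(\alpha)$.

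By Lemma 3.1 there are vectors $\eta_n\in H_n$ such that $\ell(\xi)=\langle\xi,\eta_n\rangle$ for $\xi\in H_n$. The relations $\ell(T_k\xi)=\alpha_k\ell(\xi)$ become
$$
T_k^*\eta_{n+1}=\bar\alpha_k\eta_n,\qquad n\ge0. \tag{3.3}
$$
For $n\ge N$ we have $\Delta\eta_{n+1}=0$, and therefore
$$
\|\eta_{n+1}\|^2=\sum_k\|T_k^*\eta_{n+1}\|^2=|\alpha|^2\|\eta_n\|^2 .
$$
Since $|\alpha|<1$, the orthogonal series $\eta=\sum_n\eta_n$ converges. Its sum represents $\ell$ on every $H_n$, hence on $M$. Finally, (3.3) and $T_k^*\eta_0=0$ show that $\eta\in E(\alpha)$. ∎

**Theorem A.** *For every $\zeta\in\partial B_d$, $\ \lim_{r\uparrow1}\kappa(r\zeta)=\delta(\zeta)$.*

*Proof.* For $0<r<1$ let $G$ be the linear bijection of $M$ that multiplies $H_n$ by $r^n$. Then $G(T_k-r\zeta_k)=r(T_k-\zeta_k)G$, so $G$ carries $\mathfrak m_{r\zeta}M$ onto $\mathfrak m_\zeta M$. With Propositions 3.2 and 2.2 this gives
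$$
\delta(\zeta)=\delta(r\zeta)\le\dim E(r\zeta)\le\kappa(r\zeta).
$$
Proposition 2.6 bounds the upper limit of the last term by $\delta(\zeta)$. ∎

**Theorem B.** $K(H)=\chi(H)$.

*Proof.* By Theorem A and Proposition 1.1, the integrand in (0.1) exists everywhere and equals $\chi(H)$ almost everywhere. ∎

## 4. Applications and examples

Let $H^2$ be the Drury–Arveson space, the Hilbert space of holomorphic functions on $B_d$ with kernel functions $u_\alpha(z)=(1-\langle z,\alpha\rangle)^{-1}$. The coordinate multiplications $Z_k$ on $H^2\otimes\mathbb C^m$ satisfy $\mathbf 1-\sum_kZ_kZ_k^*=P_0$, the projection onto the constants [1].

Given a closed submodule $\mathcal N\subseteq H^2\otimes\mathbb C^m$, realize the quotient as $H=\mathcal N^\perp$, and let $U$ be the projection onto $H$. Then $T_kU=UZ_k$, $\ T_k^*=Z_k^*|_H$, and $\Delta^2=(UP_0)(UP_0)^*|_H$. Consequently $D=U(\mathbb C^m)$ and $M=U(A^m)$.

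**Proposition 4.1 (Fang [4]).** *If the polynomials in $\mathcal N$ are dense in $\mathcal N$, then $K(H)=\chi(H)$.*

*Proof.* Fix $\alpha\in B_d$, and let $\ell$ be a linear functional on $M$ that annihilates $\mathfrak m_\alpha M$. For $p\in A^m$, the number $\ell(Up)$ depends only on $p(\alpha)$. Thus there is a $v\in\mathbb C^m$ with
$$
\ell(Up)=\langle p(\alpha),v\rangle=\langle p,u_\alpha\otimes v\rangle,\qquad p\in A^m .
$$
This vanishes for $p\in\mathcal N\cap A^m$, so $u_\alpha\otimes v\in H$ by density. That vector lies in $E(\alpha)$ and represents $\ell$. Hence the conclusion of Proposition 3.2 holds for $H$.

Propositions 1.1 and 2.2 now give $\kappa\ge\chi(H)$ throughout $B_d$. Propositions 1.1 and 2.6 give $\limsup_{r\uparrow1}\kappa(r\zeta)\le\chi(H)$ almost everywhere. So $K_0=\chi(H)$ almost everywhere. ∎

**Example 4.2.** Take $m=1$ and let $\mathcal N$ be the closure of a homogeneous ideal $I\subseteq A$. Then $H$ is graded by degree, and $M\cong A/I$ because $\mathcal N\cap A=I$. Thus $\delta(\zeta)=\dim A/(I+\mathfrak m_\zeta)$. By Theorem A, $K_0$ is the indicator function of the intersection of the sphere with the zero set of $I$. For $I\neq0$ this set is null, so it is lost on passing to the integral $K(H)$.

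**Example 4.3.** The lower bound on the spectrum of $\Gamma$ cannot be dropped; compare Parrott's example of nonintegral curvature [6]. Take $d=1$ and $0<c<1$. On $\ell^2(\mathbb Z)$ put $Te_{-1}=ce_0$ and $Te_n=e_{n+1}$ for $n\ne-1$. This module is graded by $H_n=\mathbb Ce_n$, and $\Delta^2$ is $1-c^2$ times the projection onto $\mathbb Ce_0$. One finds that $M\cong A$ and $\kappa\equiv1-c^2$, so
$$
K(H)=1-c^2<1=\chi(H).
$$
The estimates of section 2 remain valid here. What fails is Proposition 3.2, since $\delta\equiv1$ while $E(\alpha)=0$ for $|\alpha|<1$.
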